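# IR-Renormalon Contribution to the Polarized Structure Functions $g_1$ and $g_2$ through Twist Three

Claude

*Autonomous unpublished manuscript*

**Abstract:** The nonsinglet spin-dependent Compton amplitude is calculated through twist three, at order $1/N_F$ and to all orders in $\alpha_sN_F$. Its Borel transform depends on both momentum fractions of the quark–gluon correlation in the nucleon. For equal fractions it reduces to the known result for $g_1$. For unequal fractions it gives the twist-3 part of $g_2$, whose coefficient function was known only at one loop. There are exactly two IR renormalons, both simple poles. The twist-4 renormalon of $g_1$ cancels in the determination of the twist-3 matrix element $d^{(2)}$. The leading remaining ambiguity is proportional to $d^{(2)}$ itself, with coefficient $\frac{19}{4}C_A-\frac{49}{6}C_F$. It amounts to 2% for the parameters for which 10% had been estimated.

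---

Quark–gluon correlations in the polarized nucleon are now extracted in global fits [1] and studied on the lattice at physical quark masses [2]. The standard point of comparison is the moment

$$
I(Q^2)=\int_0^1dx_B\,x_B^2\,(2g_1+3g_2)=C_d(Q^2)\,d^{(2)}+\text{power corrections}.\tag{1}
$$

Much of the data lies at $Q^2$ of a few GeV$^2$, so both the higher orders of $C_d$ and the power corrections matter.

Meyer-Hermann, Maul, Mankiewicz, Stein and Schäfer [3] calculated the twist-2 coefficient of the nonsinglet $g_1$ at large $N_F$. They used its renormalons to estimate the twist-4 correction and inferred an error of about 10% for $d^{(2)}$. Dasgupta and Webber [4] found the same power corrections independently. Later work covered the singlet and electroweak structure functions [5], the cancellation against twist-4 operators, and the large-$x_B$ region [6].

All of these calculations concern coefficients of twist-2 operators. The twist-3 coefficient of $g_2$ requires an external gluon. It was obtained at one loop by Ji, Lu, Osborne and Song [7], and to our knowledge its renormalons have not been calculated. Here we derive one formula that contains the result of [3] and the twist-3 coefficient for all moments.

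We first calculate the Borel-transformed amplitude and compare it with known results. We then extract the perturbative coefficients and the renormalon ambiguities, including their dependence on $x_B$. The error of $d^{(2)}$ is discussed last.

Quark and target masses are neglected, and both currents couple to the open quark line. For odd $n$ the operator product expansion of $g_T=g_1+g_2$ can be written as [7]

$$
\int_0^1dx_B\,x_B^{n-1}g_T=\int dx\,dy\;H_n(x,y)\,K(x,y).\tag{2}
$$

Here $K$ is the light-cone correlation of $\bar\psi$, $D_\perp$ and $\psi$, namely $K_1+K_2$ of [7] weighted with the nonsinglet squared charges. The quarks carry momentum fractions $x$ and $y$, and the gluon carries $w=y-x$. The coefficient $H_n$ is the part of degree $n-2$ of a single function $H(x,y)$. At tree level $H=1/(x\bar x)$, where $\bar x=1-x$ and likewise for other fractions.

The $n$-th moment involves one twist-2 operator and $n-2$ twist-3 operators [8]. In the transition quark + gluon $\to$ quark, the twist-3 operators give the polynomials of degree $n-2$ that are divisible by $w$. Symmetrizing the transverse index over the $n$ indices of the twist-2 operator gives

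$$
T_n(x,y)=\frac1n\left[x^{n-2}+\frac{y^{n-1}-x^{n-1}}{y-x}\right],\qquad T_n(x,x)=x^{n-2}.\tag{3}
$$

This transition therefore determines all Wilson coefficients. The coefficient of $g_1$ is $C_{g_1,n}=H_n(1,1)$, and the twist-3 part of $H_n$ is $H_n-C_{g_1,n}T_n$.

Let $a_s=\alpha_s/4\pi$ and $\beta_0=-\frac23N_F$. A chain of quark loops replaces $a_s$ by [9]

$$
a_V(k^2)=\frac1{\beta_0}\int_0^\infty ds\left(\frac{\Lambda_V^2}{k^2}\right)^s,\qquad \Lambda_V^2=e^{5/3}\Lambda^2_{\overline{MS}},
$$

where $k$ is Euclidean and the integral stands for its series in $a_s$. We define the Borel transform $B$ by

$$
H(x,y)=\frac1{x\bar x}+\frac1{\beta_0}\int_0^\infty ds\left(\frac{\Lambda_V^2}{Q^2}\right)^sB(x,y;s)+\text{counterterm}+O(1/N_F^2).\tag{4}
$$

The counterterm removes a pole at $s=0$ and fixes the scheme for $K$. It does not depend on $Q$, so it affects neither $\partial H/\partial\ln Q^2$ nor any power of $\Lambda^2/Q^2$, and we shall not need it. The divergences of each moment are logarithmic. Its $Q^2$-derivative is therefore finite and can be calculated in four dimensions, with no prescription for $\gamma_5$.

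At fixed $a_sN_F$ every dressed gluon costs $1/N_F$ and every quark loop gives $N_F$. The order $1/N_F$ thus consists of the one-loop graphs with one dressed gluon propagating in the external gluon field. They include a quark triangle between two chains, as in Grozin and Neubert's calculation of the heavy-quark chromomagnetic moment [10].

To evaluate these graphs we use Euclidean Feynman rules with complex momenta. We write $\hat k=k\cdot\gamma$ and $S(k)=1/\hat k$, and set $q^2=1$. Introduce null vectors $p,\tilde p,\varepsilon,e$ whose only nonzero products are $2p\cdot\tilde p=-1$ and $2\varepsilon\cdot e=1$. Then

$$
q=\tilde p-p,\qquad k=z\tilde p+\kappa p+k_e\varepsilon+k_\varepsilon e,\qquad k^2=-z\kappa+k_ek_\varepsilon .
$$

A quark of momentum $xp$ and a gluon of momentum $wp$ and polarization $\varepsilon$ go into a quark of momentum $yp$. One photon has polarization $e$. The other is longitudinal, and by current conservation its polarization may be taken as $p$. The antisymmetric amplitude $H$ is the amplitude with $\hat e$ acting first minus the one with $\hat p$ acting first. The crossed graphs only select odd $n$.

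We choose the quark helicity such that $\hat pu=\hat\varepsilon u=0$ and $\bar u\hat p=\bar u\hat e=0$. The external gluon then leaves the incoming spinor unchanged. It adds $\bar\chi=\bar u\hat\varepsilon\hat q/x$ to the outgoing spinor, as required by the Dirac equation $x\bar\chi\hat p+\bar u\hat\varepsilon=0$. With $v=\hat qu$, $v'=\hat eu$ and $u'=\hat q\hat eu$, the Dirac algebra is

$$
\begin{aligned}
&\hat ku=zv+k_\varepsilon v',&&\hat ku'=-k_ev-\kappa v',&&\bar uv=1,\quad \bar uv'=0,\\
&\hat kv=-\kappa u-k_\varepsilon u',&&\hat kv'=k_eu+zu',&&\bar\chi v=0,\quad\bar\chi v'=-1/x .
\end{aligned}\tag{5}
$$

For example, the tree amplitude is $\bar\chi\hat pS(q+xp)\hat eu=1/(x\bar x)$.

Every quark propagator acts on $v$ or $v'$, and $\hat\varepsilon\hat p$ annihilates both. Inserting the external gluon into a propagator therefore gives

$$
-S(l')\hat\varepsilon S(l)=\frac{\hat\varepsilon}{l^2}-\frac{l_\varepsilon\,\hat l'}{l^2\,l'^2},\qquad l'=l+wp .\tag{6}
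$$

This is the familiar simplification in a self-dual field [11].

Next we need the insertion into the dressed gluon, whose momentum changes from $k$ to $k'=k+wp$. We use the background field method [12]. Let $P_\alpha$ be the covariant momentum and $M_{\alpha\beta}=P^2\delta_{\alpha\beta}+2F_{\alpha\beta}$, where $F_{\alpha\beta}=[P_\alpha,P_\beta]=w(p_\alpha\varepsilon_\beta-\varepsilon_\alpha p_\beta)$. For an on-shell background $M_{\alpha\beta}P_\beta=P_\alpha P^2$. We write the quadratic kernel of the gluon, including the quark loop, as

$$
\left[\frac{M}{a_V(M)}\right]_{\alpha\beta}-P_\alpha\frac1{a_V(P^2)}P_\beta+R_{\alpha\beta}.\tag{7}
$$

The first two terms are exact without the background and satisfy all Ward identities. Hence $R$ is of first order in the background and transverse in all three legs. It depends on $\varepsilon$ only through $\varepsilon'=\varepsilon-p\,(\varepsilon\cdot k)/(p\cdot k)$, and rotational invariance in the plane orthogonal to $p$ and $k$ leaves

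$$
R_{\alpha\beta}=\rho'\left(k'-\frac{k'^2}{p\cdot k}\,p\right)_\alpha\varepsilon'_\beta+\rho\,\varepsilon'_\alpha\left(k-\frac{k^2}{p\cdot k}\,p\right)_\beta .
$$

To find $\rho'$, take $k_e=k_\varepsilon=0$ and contract the quark triangle with $p_\alpha e_\beta$. In the $\overline{MS}$ scheme this gives

$$
\begin{aligned}
&-\frac{N_F}2\int\frac{d^dl}{\pi^{d/2}}\,\frac{8(\varepsilon\cdot l)(e\cdot l)\,p\cdot(2l+k)-4(\varepsilon\cdot e)(p\cdot l)(l+k)^2}{l^2(l+k)^2(l+k')^2}\\
&\qquad=-\frac{N_F}2(\varepsilon\cdot e)(p\cdot k)\left[\tfrac23\big(\langle L(k_t^2)\rangle-1\big)+\big(\tfrac23-2L(k'^2)\big)\right].
\end{aligned}
$$

Here $L(k^2)=\ln(k^2/\mu^2)-\frac53$, $k_t^2=\bar tk^2+tk'^2$, and $\langle\dots\rangle$ is the average over $0\le t\le1$. The quark-loop part of the first two terms of (7) contributes $-\beta_0(\varepsilon\cdot e)(p\cdot k)L(k'^2)$. Subtracting it, and exchanging the two legs to obtain $\rho$, we find

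$$
\rho'=\frac{\beta_0}2\left\langle\ln\frac{k_t^2}{k'^2}\right\rangle,\qquad 
\rho=\frac{\beta_0}2\left\langle\ln\frac{k_t^2}{k^2}\right\rangle=\beta_0\,w\,(p\cdot k)\left\langle\frac{\bar t}{k_t^2}\right\rangle .
$$

We choose the gauge-fixing term to cancel the second term of (7). The propagator is then $a_V(M)/M-a_V(k'^2)R\,a_V(k^2)/(k^2k'^2)$. Two classes of terms do not contribute.

- Terms with $k'_\alpha$ or $k_\beta$ telescope along the quark line. They leave loop integrals that do not contain $q$ and so have no scale.
- Terms with $p_\alpha$, where $\alpha$ is the absorption vertex, vanish in every graph because $\hat pu=\hat\varepsilon u=\bar u\hat p=0$.

The product of two chains becomes a convolution in $s$. The Borel transform of the remaining insertion is

$$
-(1+s)\big\langle(k_t^2)^{-2-s}\big\rangle\,(k_\varepsilon\delta_{\alpha\beta}-2w\,\varepsilon_\alpha p_\beta)+w\,\Phi(k^2,k'^2)\,\varepsilon_\alpha p_\beta ,\tag{8}
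$$

$$
\Phi(k^2,k'^2)=\left\langle\frac{\bar t}{k_t^2}\right\rangle\int_0^sds'\,(k^2)^{s'-s}(k'^2)^{-1-s'}.\tag{9}
$$

We can now write down the graphs. Corrections to the external legs have no scale, which leaves four topologies. Let the gluon carry momentum $-r$. Define $\zeta=2p\cdot r$, $\tau=r_er_\varepsilon$, $D_a=(r+ap)^2$ and $E_b=(r+q+bp)^2$. Inside the loop, the quark momenta before, between and after the photons are $l_1,l_2,l_3$. Their $z$-components are $-\zeta,\bar\zeta,-\zeta$. The momentum between the photons outside the loop is $l_0=q+xp$.

Using (5) and $\gamma_\alpha\Gamma\gamma_\alpha=-2\Gamma^{\rm reversed}$ for an odd string $\Gamma$, we obtain the following numerators. Each is to be divided by $D_0^{1+s}$ and by the listed denominator.

| graph | denominator | with $\bar\chi$ | with $\bar u$ |
|---|---|---|---|
| self-energy | $l_2^2$ | $-2\bar\zeta/(x\bar x)$ | $0$ |
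| first vertex | $l_1^2l_2^2$ | $-2\bar\zeta\kappa_1/(x\bar x)-2\zeta\bar\zeta/x$ | $0$ |
| second vertex | $l_2^2l_3^2$ | $2\tau/(x\bar x)$ | $-2\bar\zeta(l_{3e}+\zeta l_{0e})/\bar x$ |
| box | $l_1^2l_2^2l_3^2$ | $2(\bar\zeta l_1^2-\tau)/x$ | $-2\zeta(\bar\zeta l_{1e}+\zeta l_{2e})$ |

Here $\zeta\kappa_1=l_1^2-\tau$. In the self-energy we used $\hat l_2\to\bar\zeta\hat l_0$ under the integral.

The $\bar\chi$ column already contains the external gluon. It has $l_1^2=l_3^2=D_x$, $l_2^2=E_x$ and colour factor $C_F$.

In the $\bar u$ column the gluon must still be inserted. By (6), insertion into $l_0$ gives $-2\zeta\bar\zeta/(\bar xD_0^{1+s}D_yE_y)$, also with colour factor $C_F$. Insertion into $l_1,l_2,l_3$ has colour factor $C_F-C_A/2$ and gives

$$
\begin{aligned}
&\frac{2\bar\zeta}{\bar xD_0^{1+s}}\left[-\frac1{D_xE_x}+\frac\tau{D_yE_xE_y}+\frac\tau{D_xD_yE_x}\right]\\
&+\frac{2\zeta}{D_0^{1+s}D_xD_y}\left[-\frac{\bar\zeta}{E_y}-\frac\zeta{E_x}+\frac\tau{D_yE_y}+\frac\tau{E_xE_y}+\frac\tau{D_xE_x}\right].
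\end{aligned}\tag{10}
$$

Insertion into the gluon has colour factor $C_A/2$. The tensor $\varepsilon_\alpha p_\beta$ survives only in the second vertex graph, where $\bar u\hat\varepsilon\hat l_3\hat p\hat l_2\hat pS(l_0)\hat eu=\zeta\bar\zeta/\bar x$. We shift the loop momentum so that $k_t^2=D_0$, and set $\xi=x+tw$. The first term of (8) then gives

$$
\left\langle\frac{1+s}{D_0^{2+s}D_\xi E_\xi}\left[-\frac{2\bar\zeta\tau}{\bar x}-\frac{2\zeta\tau}{D_\xi}+\frac{2w\zeta\bar\zeta}{\bar x}\right]\right\rangle .\tag{11}
$$

Since $p^2=0$, denominators of the same type combine exactly. For example, $1/(D_xD_y)=\langle D_\xi^{-2}\rangle$ and $1/(D_xD_y^2)=\langle2tD_\xi^{-3}\rangle$. All integrals then follow from the Feynman-parameter formula

$$
\int\frac{d^4r}{\pi^2}\frac{f(\zeta)\,\tau^m}{D_0^\nu D_a^jE_b^i}
=\frac{m!\,\Gamma(\sigma)}{\Gamma(\nu)\Gamma(j)\Gamma(i)}\int_0^1\! d\zeta\,f(\zeta)\,\zeta^{i-1-\sigma}\bar\zeta^{1+m-i}\int_0^1\!\frac{d\beta\,\beta^{\nu-1}\bar\beta^{j-1}}{(1-b+\bar\beta a)^\sigma},\tag{12}
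$$

where $\sigma=\nu+j+i-2-m$ and the case $j=0$ is understood as a limit. With $c=1/[s(1-s)(2-s)]$, the analytically continued $\zeta$-integrals are

$$
\int\zeta^{-1-s}\bar\zeta^2=-2c,\quad\int\zeta^{-1-s}\bar\zeta=-(2-s)c,\quad\int\zeta^{-s}\bar\zeta=sc,\quad\int\zeta^{-s}=s(2-s)c .
$$

The $\beta$-integrals are expressed through

$$
J_j(x)=\int_0^1\frac{d\beta\,\beta^{s+j}}{(1-\beta x)^{1+s}},\qquad
U_{ab}=\frac1s\int_0^1\frac{d\beta\,\beta^s}{(1-b+\bar\beta a)^s},\qquad V_{ab}=\frac{\partial U_{ab}}{\partial b}.\tag{13}
$$

They obey $V_{xx}=J_0$, $U_{xx}=\bar x^{-s}/s-J_0$, $dU_{xx}/dx=J_1$ and $xJ_1=(1+s)J_0-\bar x^{-s}$. An omitted argument is $x$. All averages over $t$ in (10) and (11) are integrals of derivatives of $U$.

We list the individual terms in units of $2c$. The four $\bar\chi$ graphs and the insertion into $l_0$ give

$$
-\frac{\bar x^{-s}}{x\bar x},\quad\frac{2J_0-\bar x^{-s}}{x\bar x}-\frac{sJ_0}x,\quad\frac{\bar x^{-s}-sJ_0}{x\bar x},\quad-\frac{(2-s)J_1}x,\quad-\frac{sJ_0(y)}{\bar x}.
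$$

The three vertex terms of (10) give

$$
\frac{(2-s)J_0}{\bar x},\qquad\frac{s(U_{yy}-U_{yx})}{w\bar x},\qquad\frac{2(U_{yx}-U_{xx})}{w\bar x}.
$$

With $Z=J_0-J_1$ and $\Delta U=U_{xx}+U_{yy}-U_{xy}-U_{yx}$, the five box terms give $(2-s)$ times

$$
\frac{V_{xy}-V_{yy}}w,\quad\frac{s(V_{yx}-V_{xx})}w,\quad\frac{U_{yy}-U_{xy}}{w^2}+\frac{Z(y)}w,\quad-\frac{s\,\Delta U}{w^2},\quad\frac{U_{xx}-U_{yx}}{w^2}-\frac{Z(x)}w .
$$

The three terms of (11) give

$$
\frac{2(U_{yy}-U_{xx})}{w\bar x},\qquad(2-s)\frac{Z(y)-Z(x)}w,\qquad-(2-s)\frac{J_0(y)-J_0(x)}{\bar x}.
$$

It remains to integrate the two-chain term. Feynman parameters turn (9) into a superposition of powers $(k_t^2)^{-2-s}$. By linearity, (12) then replaces $k^2$ by $X=1-\beta x$ and $k'^2$ by $Y=1-\beta y$. The contribution is $-(2-s)W/(2\bar x)$, where

$$
W=w\int_0^1d\beta\,\beta^{1+s}\,\Phi(X,Y)=\int_0^1d\beta\,\beta^s\,(X^{-s}-Y^{-s})\left[\frac1{X-Y}+\frac1{Y\ln(Y/X)}\right].\tag{14}
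$$

Adding all terms gives our main result:

$$
\boxed{\;B(x,y;s)=\frac{2\,h(x,y;s)}{s(1-s)(2-s)},\qquad h=C_Fh_0+\Big(C_F-\frac{C_A}2\Big)h_q+\frac{C_A}2\,h_g\;}\tag{15}
$$

with

$$
\begin{aligned}
h_0={}&\frac{(2-s)J_0(x)-\bar x^{-s}}{x\bar x}-\frac{sJ_0(x)+(2-s)J_1(x)}x-\frac{sJ_0(y)}{\bar x},\\[2mm]
h_q={}&\frac{(2-s)J_0(x)}{\bar x}+\frac{sU_{yy}+(2-s)U_{yx}-2U_{xx}}{w\bar x}\\
&+(2-s)\left[\frac{V_{xy}+sV_{yx}-(1+s)J_0(x)+J_1(x)-J_1(y)}w+\frac{(1-s)\,\Delta U}{w^2}\right],\\[2mm]
h_g={}&\frac{2(U_{yy}-U_{xx})}{w\bar x}+(2-s)\left[\frac{Z(y)-Z(x)}w-\frac{J_0(y)-J_0(x)+W/2}{\bar x}\right].
\end{aligned}\tag{16}
$$

The integrals (13) and (14) converge for ${\rm Re}\,s>-1$, and the constant pole of $U$ at $s=0$ cancels in (16). So $h$ is analytic in this half-plane, and its Taylor coefficients in $x$ and $y$ are rational in $s$. The only IR renormalons are therefore simple poles at $s=1$ and $s=2$. In particular, the two-chain graph produces no double pole.

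We now compare (15) with known results. On the diagonal $y=x$ one has $h_q=h_g=2J_1/\bar x+(2-s)Z'$, so the $C_A$ terms cancel. Using $xJ_j'=\bar x^{-1-s}-(1+s+j)J_j$ we find

$$
\frac{x\,h(x,x;s)}{C_F}=-\bar x^{-1-s}-(2-s)(1+s)J_0+s(1-s)J_1+\frac{2(1-s)J_0+2J_1}{\bar x}.\tag{17}
$$

Let $\phi_n=\Gamma(s+n)/[\Gamma(1+s)\Gamma(n)]$. The coefficient of $x^{n-1}$ is $\phi_n$ in $\bar x^{-1-s}$ and $\phi_n/(s+n+j)$ in $J_j$. Division by $\bar x$ forms partial sums. With these rules (17) reproduces eq. (4) of [3] for all $n$ and $s$.

Off the diagonal, the residue at $s=0$ is given by

$$
\begin{aligned}
h_0+h_q&=f_0-\frac{2\ln\bar x}{x^2y}-\frac{2\ln\bar y}{xy^2}+\frac{2\ln(1-w)}{xw^2}+\left(\frac2{yw^2}-\frac2{w\bar x}\right)\ln(1+w),\\
h_0+h_g&=f_0-\frac{2\ln\bar x}{x^2w}+\frac{2\ln\bar y}{y^2w},\\
f_0&=\frac2{x^2}-\frac1{x\bar x}-\frac2{xy}-\left(\frac2{x^2}-\frac2{x^3}+\frac4{x\bar x}\right)\ln\bar x .
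\end{aligned}
$$

In the notation of [7], $4xyH=(M_1+M_2)(x,y)+(M_1-M_2)(y,x)$. These expressions agree with the collinear pole in eqs. (32) and (33) of that paper, for both colour structures and all $x,y$.

Neither comparison tests the two-chain term, but the result of [10] does. For a soft background, the propagator derived from (7) contains $F_{\alpha\beta}$ with weight $2(1+s)+s/2$, where $s/2$ comes from $R$. We insert this propagator into the heavy-quark chromomagnetic vertex. In units of $C_A\Gamma(s)\Gamma(1-2s)/\Gamma(3-s)$, the $F_{\alpha\beta}$ term, the $\delta_{\alpha\beta}$ term and the abelian graph give

$$
(2-s)\left(2+\tfrac52s\right)+(1+s)-(1+s)(3-s)=\tfrac12(2-s)(2+3s),
$$

in agreement with eq. (27) of [10].

We turn to the perturbative coefficients of the moment (1). By (3),

$$
H_3=C_{g_1,3}\,\frac{2x+y}3+C_d\,\frac{x-y}3,\qquad\text{so that}\qquad C_d=C_{g_1,3}-3\,\frac{\partial H_3}{\partial y}.
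$$

The coefficient of $x^2$ in (17) is

$$
e_a(s)=11-5s-s^2+\frac4{1+s}-\frac4{2+s}+\frac{14}{3+s}-\frac{54}{4+s}.
$$

The coefficients of $x^0y^1$ in $h_0,h_q,h_g$ are

$$
\begin{aligned}
b_0&=1-s-\frac2{2+s},\\
b_q&=3+\frac{s-s^2}2+\frac4{2+s}+\frac3{3+s}-\frac{18}{4+s},\\
b_g&=\frac{3s}4+\frac6{2+s}+\frac3{3+s}-\frac{18}{4+s}.
\end{aligned}
$$

The Borel transform of $C_d$ is therefore $2e_d(s)/[s(1-s)(2-s)]$, with

$$
e_d(s)=C_F\left[\frac{s^2-7s-2}2+\frac4{1+s}-\frac{10}{2+s}+\frac5{3+s}\right]+C_A\,\frac{3(2-s)(8+9s+2s^2)}{8(2+s)}.\tag{18}
$$

This fixes the $Q^2$-dependence of the measured moment, independently of the factorization scheme. With $a_s=a_s(Q^2)$, and up to terms of order $1/N_F^2$,

$$
\begin{aligned}
-\frac{d\ln I}{d\ln Q^2}&=\sum_{m\ge0}\beta_0^ma_s^{m+1}\,\frac{d^m}{ds^m}\,\frac{2e^{5s/3}e_d(s)}{(1-s)(2-s)}\bigg|_{s=0}\\
&=\left(3C_A-\tfrac13C_F\right)a_s+\left(\tfrac{79}8C_A-\tfrac{119}{18}C_F\right)\beta_0a_s^2+\left(\tfrac{815}{24}C_A-\tfrac{866}{27}C_F\right)\beta_0^2a_s^3+\dots
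\end{aligned}\tag{19}
$$

The first term is the known anomalous dimension of $d^{(2)}$ [8]. The others give the highest power of $N_F$ exactly at each order.

As a test of the terms without a pole at $s=0$, we also evaluated $\partial H_3/\partial y$ at one loop in $4-2\eta$ dimensions. In (12) one sets $s=0$, replaces $\sigma$ by $\sigma+\eta$ and includes a factor $\bar\zeta^{-\eta}$. The extra gluon polarizations add $\eta$ times the pole of the $\bar u$ box graphs with $x\leftrightarrow y$. The finite parts for the three colour structures in (15) are $-\frac12$, $\frac{19}4-\frac56$ and $-\frac34+\frac16$. They give $C_d-C_{g_1,3}=(\frac{27}4C_A-\frac{41}4C_F)a_s$, which agrees with eq. (27) of [7].

The IR renormalons make the integral (4) ambiguous. As in [3], we measure the ambiguity by $1/\pi$ times the imaginary part of the Borel integral. From (15),

$$
\delta H(x,y)=\pm\frac1{\beta_0}\left[2h(x,y;1)\,\frac{\Lambda_V^2}{Q^2}-h(x,y;2)\,\frac{\Lambda_V^4}{Q^4}\right].\tag{20}
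$$

The first residue is (16) at $s=1$. With $\ell_{ab}=\ln[(1-b+a)/(1-b)]$, its ingredients are

$$
U_{ab}=\frac{(1-b+a)\,\ell_{ab}}{a^2}-\frac1a,\qquad V_{ab}=\frac1{a\bar b}-\frac{\ell_{ab}}{a^2},\qquad
W=\int_0^1\frac{\beta\,d\beta}{XY}\left[\frac{Y-X}{Y\ln(Y/X)}-1\right],
$$

together with $J_0=V_{xx}$ and $xJ_1=2J_0-1/\bar x$. At $s=2$ one has $h_q=h_g$. The second renormalon thus has no $C_A$ part for any $x$ and $y$:

$$
h(x,y;2)=C_F\left[\frac{2(U_{yy}-U_{xx})}{w\bar x}-\frac{2J_0(y)}{\bar x}-\frac{2J_0(x)}x-\frac1{x\bar x^3}\right]_{s=2}.\tag{21}
$$

The dependence on Bjorken-$x$ follows by inverting the moments (2) with a dispersion relation:

$$
\delta g_T(x_B)=G(x_B)+G(-x_B),\qquad G(\xi)=\frac1\pi\,{\rm Im}\int dx\,dy\,\frac{K(x,y)}{(\xi-i0)^2}\;\delta H\!\left(\frac x{\xi-i0},\frac y{\xi-i0}\right).\tag{22}
$$

The terms proportional to $T_n$ give $\int_{x_B}^1dz\,\delta g_1(z)/z$, with $\delta g_1$ as in [3,4]. The remainder is new. Its $1/Q^2$ term is the twist-5 ambiguity of $g_2$, and it can be evaluated for any parametrization of the quark–gluon correlation.

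The result simplifies near the partonic threshold. For $s>0$ and $x\to1$ at fixed $0<y<1$, one has $J_j\simeq\bar x^{-s}/s$. The leading $C_A$ terms in (16) cancel, and

$$
h\simeq C_F\,\frac{4-3s}s\,\bar x^{-1-s}.
$$

The diagonal expression (17) has the same limit. The leading threshold singularity is thus common to twist two and twist three, as expected if both are governed by the quark jet function of [6].

Finally we determine the renormalon uncertainty of $d^{(2)}$. From $e_a(1)=-49/30$, the third moment of $g_1$ has the relative ambiguity

$$
\delta C_{g_1,3}=\mp\frac{49\,C_F}{15\,\beta_0}\,\frac{\Lambda_V^2}{Q^2}+O(1/Q^4).\tag{23}
$$

In [3] this shift was counted as an error of $d^{(2)}$, which led to the estimate of 10%. However, the same Wilson coefficient also enters $g_2$, by the Lorentz structure behind the Wandzura–Wilczek relation [13]. It shifts $\int x_B^2g_2$ by $-\frac23$ times the shift of $\int x_B^2g_1$, and the two shifts cancel in (1).

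What remains is the ambiguity of $C_d$. Equation (18) gives $e_d(1)=\frac{19}8C_A-\frac{49}{12}C_F$ and $e_d(2)=-\frac{37}6C_F$, so that

$$
\boxed{\;\frac{\delta I}{I}=\pm\frac1{\beta_0}\left[\left(\frac{19}4C_A-\frac{49}6C_F\right)\frac{\Lambda_V^2}{Q^2}+\frac{37}6C_F\,\frac{\Lambda_V^4}{Q^4}\right]\;}\tag{24}
$$

For three colours the leading coefficient is $121/36$. The nonabelian term outweighs the abelian one, so for the same choice of contour the sign is opposite to that of (23).

Equations (15)–(24) are exact at order $1/N_F$. To obtain numbers we adopt the two model assumptions of [3]. We replace $\beta_0$ by $11-\frac23N_F$ (naive nonabelianization [9]), and we read the ambiguity as the size of the power correction.

With the parameters used there, $\Lambda_{\overline{MS}}=200$ MeV, $Q^2=4$ GeV$^2$ and $N_F=4$, one has $\Lambda_V^2/Q^2=0.053$. The two terms of (24) are then 2.1% and 0.3%. Naive nonabelianization is least well motivated for the two-chain term, which supplies $\frac14C_A$ of the $\frac{19}4C_A$. Omitting it changes 2.1% to 1.7%.

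The renormalon estimate for the error of the nonsinglet $d^{(2)}$ is therefore about 2%. Because it is proportional to $d^{(2)}$, this relative error is not enhanced by the smallness of $d^{(2)}$ compared with the twist-2 moment.

**References**

[1] G. Portela and A. Vladimirov, arXiv:2607.01866.

[2] X. Gao et al., arXiv:2604.00143.

[3] M. Meyer-Hermann, M. Maul, L. Mankiewicz, E. Stein and A. Schäfer, hep-ph/9605229.

[4] M. Dasgupta and B. R. Webber, Phys. Lett. B382 (1996) 273.

[5] E. Stein, M. Maul, L. Mankiewicz and A. Schäfer, hep-ph/9803342; B. Lehmann-Dronke and A. Schäfer, hep-ph/9806231.

[6] E. Gardi, G. P. Korchemsky, D. A. Ross and S. Tafat, hep-ph/0203161; E. Gardi and R. G. Roberts, hep-ph/0210429.

[7] X. Ji, W. Lu, J. Osborne and X. Song, hep-ph/0006121.

[8] E. V. Shuryak and A. I. Vainshtein, Nucl. Phys. B201 (1982) 141; A. P. Bukhvostov, E. A. Kuraev and L. N. Lipatov, Sov. Phys. JETP 60 (1984) 22.

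[9] M. Beneke and V. M. Braun, Phys. Lett. B348 (1995) 513; D. J. Broadhurst and A. G. Grozin, Phys. Rev. D52 (1995) 4082; M. Beneke, hep-ph/9807443.

[10] A. G. Grozin and M. Neubert, hep-ph/9707318.

[11] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[12] L. F. Abbott, Nucl. Phys. B185 (1981) 189.

[13] S. Wandzura and F. Wilczek, Phys. Lett. B72 (1977) 195.
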